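\documentclass[secnumarabic,amssymb,nofootinbib,aps,tightenlines,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vs}{\bm v_s}
\newcommand{\vg}{\bm v_g}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Aharonov-Bohm phases of arbitrary excitations around vortices in dense quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex in the color-flavor locked (CFL) phase carries superflow as well as color and magnetic flux. We show that at zero temperature Lorentz invariance fixes the Aharonov-Bohm phase of every bulk excitation in terms of its dispersion relation and the magnetic flux, to all orders in the strong coupling $g$ and for any quark masses. The known phases of electrons and muons are recovered. CFL mesons, including the neutral ones, acquire an additional phase that can exceed the electromagnetic one. For quark quasiparticles, the previously proposed $\mathbb Z_3$ phase is only a limit: the phase takes every value near the gap edge, and well above the gap it is $1/3-g/(18\sqrt2)$ at weak coupling. Baryons in a hadronic superfluid obey the same formula, so the fractional phases of excitations do not distinguish quark matter from hadronic matter.
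\end{abstract}
\maketitle

\section{Introduction}

The interior of a neutron star is believed to be superfluid, and it follows the rotation of the star by forming quantized vortices. At the highest densities the ground state is the color-flavor locked (CFL) phase \cite{ARW}, reviewed in Ref.~\cite{ASRS}. Its elementary vortices are non-Abelian and carry color magnetic flux together with superfluid circulation \cite{BDM,EHNY}. Because a gluon mixes with the photon, they carry ordinary magnetic flux as well \cite{VCN}.

A particle passing far from such a vortex can acquire an Aharonov-Bohm (AB) phase \cite{AB}. This phase controls small-angle scattering and contributes to friction, as was discussed for two-flavor quark matter in Ref.~\cite{AS}. Chatterjee and Nitta \cite{CN} obtained the phases of electrons, muons and CFL mesons as the product of the charge and the magnetic flux, and left the case of colored particles open. Chatterjee, Nitta and Yasui \cite{CNY} later combined the color holonomy with the winding of the condensate. Cherman, Sen and Yaffe \cite{CSY} found that the color holonomy lies in $\mathbb Z_3$ for equal quark masses. They concluded that quark quasiparticles have orbital angular momentum shifted by $\pm1/3$, and argued that this separates quark matter from hadronic matter, contrary to the continuity conjecture \cite{SW}. The ensuing debate has concentrated on Wilson loops and generalized symmetries \cite{HT,Hayashi,CJSY}.

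These phases are built from holonomies and windings. A propagating particle also feels the superflow, which falls off as $1/r$, like the vector potential of a solenoid. In nonrelativistic superfluids the resulting AB effect is the origin of the Iordanskii force \cite{Sonin,VolovikStone}, and Sonin's semiclassical treatment covers rotons and BCS quasiparticles as well as phonons \cite{Sonin}. Light in a moving dielectric behaves similarly \cite{LP}. In the CFL phase the effect has been worked out for the phonon \cite{MMS}.

In this paper we combine flux, winding and flow in one formula. Let an excitation have electric charge $qe$, energy $E$, momentum $k$ and group velocity $v_g$. Around a vortex of winding number $N$, its AB phase in units of $2\pi$ is
\begin{equation}
\varphi=-q\,\varphi_e+\frac{N}{2\mu_B}\left(E-\frac{k}{v_g}\right)\quad\bmod 1 .
\label{main}
\end{equation}
Here $\mu_B$ is the baryon chemical potential and $\varphi_e$ is the phase that the magnetic flux gives to an electron. The first term is the result of Ref.~\cite{CN}. The second term changes the meson phases found there and determines the phases of quarks and gluons. The idea of coupling a particle to a superflow by a boost is taken from Refs.~\cite{Sonin,NP}. What is new, to our knowledge, is the relativistic formula for all excitations of the gauge theory, in which the color holonomy does not appear, and its consequences for dense QCD.

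Section~\ref{sec:vortex} describes the vortex at large distance and states our assumptions. In Sec.~\ref{sec:AB} we derive Eq.~(\ref{main}), apply it to each kind of excitation, and check it by direct calculations for mesons and quarks. Section~\ref{sec:summary} contains a summary and the limitations of the result.

\section{Non-Abelian vortices and superflow in the CFL phase}\label{sec:vortex}

We work at zero temperature with $\hbar=c=1$. The quark chemical potential is $\mu=\mu_B/3$, and the coupling $g$ refers to generators with $\Tr\,T^aT^b=\delta^{ab}/2$. The vortex is held fixed along the $z$ axis, and $(r,\theta)$ are polar coordinates around it.

\subsection{Color and magnetic fluxes}

Let $\psi_{aj}$ be the quark field of color $a$ and flavor $j$. The diquark condensate is $\Phi_{cl}\sim\epsilon_{caa'}\epsilon_{ljj'}\psi_{aj}\psi_{a'j'}$. Far from a diagonal vortex,
\begin{equation}
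\Phi\propto{\rm diag}\,(e^{in_1\theta},e^{in_2\theta},e^{in_3\theta}),\qquad N=n_1+n_2+n_3 .
\end{equation}
The Balachandran-Digal-Matsuura (BDM) vortex has windings $(1,0,0)$, and $(0,1,0)$ represents the $\mathbb CP^1$ vortices \cite{VCN}. Both have $N=1$.

Quarks couple to the gauge fields through $\nabla-i\bm G-ieQ\bm A$, where $\bm G={\rm diag}(\bm G_a)$ is the traceless color field and $Q={\rm diag}(2,-1,-1)/3$. The covariant phase gradient of $\Phi_{aa}$ is then $n_a\nabla\theta+\bm G_a+eQ_a\bm A$. For equal quark masses the color current vanishes when the three gradients are equal, so
\begin{equation}
\frac1{2\pi}\oint(\bm G_a+eQ_a\bm A)\cdot d\bm l=\frac N3-n_a .
\label{holonomy}
\end{equation}
We measure the magnetic flux by
\begin{equation}
\varphi_e\equiv-\frac e{2\pi}\oint\bm A\cdot d\bm l .
\end{equation}
In the classical solution the massless combination, proportional to $\bm A-(2e/g^2)\Tr(Q\bm G)$, carries no flux. Together with Eq.~(\ref{holonomy}) this gives
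\begin{equation}
\varphi_e=\frac{6e^2}{3g^2+4e^2}\sum_aQ_an_a .
\label{classical}
\end{equation}
With $g^2=2g_s^2$ these are the values of Ref.~\cite{CN}, namely $2e^2/(3g_s^2+2e^2)$ for the BDM vortex and $-1/2$ times this for a $\mathbb CP^1$ vortex. Equations~(\ref{holonomy}) and (\ref{classical}) are used below only in a check and in a numerical example. In Eq.~(\ref{main}), $\varphi_e$ stands for the actual flux, whatever corrections it receives.

\subsection{Superflow}

The gauge-invariant order parameter $\det\Phi$ has baryon number two. We write its phase as $2\chi$. In the ground state $\chi=-\mu_Bt$, and around a stationary vortex
\begin{equation}
\chi=-\mu_Bt+\frac N2\theta,\qquad
\vs=\frac{\nabla\chi}{\mu_B}=\frac N{2\mu_B}\nabla\theta .
\label{flow}
\end{equation}
The local chemical potential $(\partial_\nu\chi\,\partial^\nu\chi)^{1/2}$ differs from $\mu_B$ only at order $r^{-2}$. We take the vortex to be electrically neutral, so that far from it we can set $A_0=0$ and $\nabla\times\bm A=0$.

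We assume two standard properties, on which the effective theory of a relativistic superfluid also rests \cite{Son}.

\underline{Boost invariance}: The ground state is isotropic, and the homogeneous state with a small constant $\vs$ is its Lorentz transform. This requires that there be no normal component. It holds in the fully gapped CFL phase, which contains no electrons \cite{RW}.

\underline{Locality}: Far from the core, the inverse two-point function of color-singlet local operators has a derivative expansion. Its leading term is that of the homogeneous state with the same local $\partial_\nu\chi$, minimally coupled to $\bm A$. The corrections contain further derivatives of $\chi$ and are $O(r^{-2})$.

The color holonomy does not enter the second property. On a simply connected patch far from the core it can be removed by a gauge transformation, which leaves color-singlet operators unchanged. Neither property refers to weak coupling.

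\section{Aharonov-Bohm phases around a non-Abelian vortex}\label{sec:AB}

\subsection{General formula}\label{sec:general}

Every bulk excitation of the CFL phase is created by a color-singlet local operator, because $\Phi$ converts a color index into a flavor index \cite{SW}. For a quark we can use $\sum_a\Phi_{al}\psi_{aj}$, which has baryon number $b=1$. For a gluon we can use $\Phi^\dagger D_\nu\Phi$, and for a meson $\Phi_L^\dagger\Phi_R$, both with $b=0$. These operators are single valued around the vortex.

Let us choose a finite set of such operators $\mathcal O_A$, of charge $q$ and closed under Lorentz transformations. The condensate mixes operators whose baryon numbers $b_A$ differ by even integers. We therefore write
\begin{equation}
\mathcal O_A=e^{ib_A\chi}\,\widetilde{\mathcal O}_A .
\label{dress}
\end{equation}
By baryon number symmetry, the inverse two-point function $\K$ of the $\widetilde{\mathcal O}_A$ depends on $\chi$ only through its derivatives. We denote its value in the ground state by $\K_0(\omega,\bm k)$.

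Consider an isolated branch of simple poles $\omega=\omega(k)$, possibly degenerate, with $v_g=d\omega/dk\neq0$. The sign of $v_g$ is negative on a hole branch. Let the columns of $W$ and the rows of $\overline W$ span the right and left null spaces of $\K_0$ on this branch. Since the pole is simple, the matrix
\begin{equation}
Z=\overline W\,\partial_\omega\K_0\,W
\end{equation}
is invertible. Differentiating $\K_0(\omega(k),\bm k)W=0$ and multiplying by $\overline W$, we obtain
\begin{equation}
\overline W\,\nabla_k\K_0\,W=-\vg Z,\qquad \vg=v_g\,\hat{\bm k}.
\label{ward1}
\end{equation}

In a uniformly moving state, boost invariance gives
\begin{equation}
\K=S_1\,\K_0(\omega-\vs\cdot\bm k,\ \bm k-\omega\vs)\,S_2+O(v_s^2),
\end{equation}
where $S_{1,2}=1+O(v_s)$ act on the Lorentz indices. Write $\K=\K_0+\delta\K+O(v_s^2)$. The terms of $\delta\K$ that come from $S_1$ and $S_2$ have a factor $\K_0$ on the right or on the left, so they vanish between $\overline W$ and $W$. Using Eq.~(\ref{ward1}) for the remaining terms, we find
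\begin{equation}
\overline W\,\delta\K\,W=-\vs\cdot(\bm k-\omega\vg)\,Z .
\label{ward2}
\end{equation}

We now follow a wave through the region $r\sim R$, with $R\to\infty$ at fixed $\omega$. Both $\vs$ and $\bm A$ are $O(1/R)$ there. By locality, the wave equation is
\begin{equation}
\left[\K_0(\omega,-i\nabla-qe\bm A)+\delta\K+O(R^{-2})\right]\widetilde\Psi=0 ,
\end{equation}
with $\delta\K$ evaluated at the local $\vs$. The ordering of $\vs$ and $\nabla$ matters only at $O(R^{-2})$. We insert
\begin{equation}
\widetilde\Psi=e^{-i\omega t+i\bm k\cdot\bm x}\left[W c(\bm x)+\Psi_1(\bm x)\right],
\end{equation}
where $c$ and $\Psi_1$ vary on the scale $R$ and $\Psi_1=O(1/R)$. The equation holds identically at order $R^0$. At order $1/R$ it reads
\begin{equation}
\K_0\Psi_1+\left[\nabla_k\K_0\cdot(-i\nabla-qe\bm A)+\delta\K\right]Wc=0 .
\end{equation}
This can be solved for $\Psi_1$ if and only if the second term is annihilated by $\overline W$. Equations~(\ref{ward1}) and (\ref{ward2}) show that $Z$ then factors out. Since $\bm k=(k/v_g)\vg$, the condition becomes
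\begin{equation}
\vg\cdot\left[-i\nabla-qe\bm A-\left(\omega-\frac k{v_g}\right)\vs\right]c=0 .
\label{transport}
\end{equation}
The bracket is proportional to the unit matrix, so no rotation occurs within a degenerate multiplet.

Finally we return to the single-valued operators through Eq.~(\ref{dress}). This adds $b\nabla\chi=b\mu_B\vs$ to the wave vector and turns the frequency into the energy
\begin{equation}
E=\omega+b\mu_B .
\end{equation}
Along any ray, the wave therefore acquires the extra phase $\int\bm a\cdot d\bm l$, with
\begin{equation}
\bm a=qe\bm A+\left(E-\frac k{v_g}\right)\vs .
\label{a}
\end{equation}
The terms that we dropped are $O(r^{-2})$ and contribute $O(1/R)$ along the ray. The potential $\bm a$ is curl free and does not depend on the direction of the ray. Two paths on opposite sides of the vortex thus differ in phase by $2\pi\varphi=\oint\bm a\cdot d\bm l$. With Eq.~(\ref{flow}), this is Eq.~(\ref{main}). Replacing $b$ by $b+2$ changes $\varphi$ by the integer $N$, so the result does not depend on the choice of operator.

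The same $\varphi$ appears in scattering. A partial wave with large $|l|$ stays far from the core, and its ray subtends the angle $\pm\pi$. Hence the phase shifts obey $2\delta_l\to\pm\pi\varphi$ as $l\to\pm\infty$. This is the AB behavior for kinetic angular momentum $l-\varphi$, and it gives
\begin{equation}
\frac{d\sigma}{d\vartheta}\simeq\frac{2\sin^2\pi\varphi}{\pi k_\perp\vartheta^2}\qquad(\vartheta\to0),
\end{equation}
where $\vartheta$ is the scattering angle and $k_\perp$ is the momentum transverse to the vortex.

Equation~(\ref{main}) also tells us when an AB phase can be independent of energy. This happens on an interval if and only if $E-k\,dk/dE$ equals a constant $V$. Integrating, we find that it is equivalent to
\begin{equation}
(E-V)^2=k^2+m^2,\qquad\text{in which case}\qquad
\varphi=-q\varphi_e+\frac{NV}{2\mu_B},
\label{rigid}
\end{equation}
with a constant $m^2$. Thus only a particle that moves as a free relativistic particle in a constant potential has a constant phase.

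\subsection{Aharonov-Bohm phases of electrons and muons}

If the electromagnetic self-energy due to the medium is neglected, leptons obey Eq.~(\ref{rigid}) with $V=0$. The flow term then vanishes at all energies, and $\varphi=\varphi_e$, in agreement with Ref.~\cite{CN}. Leptons are special in this respect, because they do not interact strongly with the moving medium.

\subsection{Aharonov-Bohm phases of CFL mesons}

At leading order in the chiral expansion, the mesons have the dispersion relation \cite{SS,BS}
\begin{equation}
\omega=\mathcal E-\mu_M,\qquad \mathcal E=\sqrt{M^2+v_\pi^2k^2},
\end{equation}
with $v_\pi^2=1/3$ at weak coupling. Neglecting $m_{u,d}^2$, we have $\mu_M=m_s^2/2\mu$ for $K^+$ and $K^0$, the opposite value for their antiparticles, and zero for pions. Since $b=0$ and $k/v_g=\mathcal E/v_\pi^2$, Eq.~(\ref{main}) gives
\begin{equation}
\varphi_{\rm meson}=-q\varphi_e-\frac N{6\mu}\left(2\mathcal E+\mu_M\right).
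\label{meson}
\end{equation}

This can be checked in the meson effective theory. In a medium with four-velocity $u^\nu$, its quadratic Lagrangian is
\begin{equation}
\mathcal L=\left[v_\pi^2\eta^{\nu\rho}+(1-v_\pi^2)u^\nu u^\rho\right](D_\nu K)^*D_\rho K-M^2|K|^2,
\end{equation}
where $D_\nu=\partial_\nu+iqeA_\nu-i\mu_Mu_\nu$. Put $\bm P=-i\nabla-qe\bm A+\mu_M\vs$. To first order in $\vs$, the field equation is
\begin{equation}
\left[\mathcal E^2-M^2-v_\pi^2\bm P^2-2(1-v_\pi^2)\mathcal E\,\vs\cdot\bm P\right]K=0 .
\end{equation}
Completing the square gives the AB equation with $\bm a=qe\bm A-[\mu_M+(v_\pi^{-2}-1)\mathcal E]\vs$, which reproduces Eq.~(\ref{meson}).

The second term of Eq.~(\ref{meson}) is absent from Ref.~\cite{CN}. It acts on neutral mesons, it survives at $k=0$, and it makes the phases of oppositely charged mesons differ by more than a sign. It is $O(\Delta/\mu)$, where $\Delta$ is the gap, and so is negligible at asymptotic density. At neutron star densities it can dominate. As an illustration, take $\mu=500$~MeV, $g=3.5$, $m_s=100$~MeV and $\mathcal E=20$~MeV. For a $\mathbb CP^1$ vortex, the flux term alone gives $+0.005$, $0$ and $-0.005$ for $K^+$, $K^0$ and $K^-$. The full phases are
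\begin{equation}
\varphi_{K^+}\simeq-0.012,\qquad\varphi_{K^0}\simeq-0.017,\qquad\varphi_{K^-}\simeq-0.015 .
\end{equation}

For a neutral mode with $\omega=c_sk$, Eq.~(\ref{main}) gives $\varphi=-N\omega(c_s^{-2}-1)/2\mu_B$. This agrees with the AB parameter that governs phonon scattering in Ref.~\cite{MMS}.

\subsection{Aharonov-Bohm phases of quarks and gluons}\label{sec:quarks}

Let us begin with mean-field theory for equal and negligible quark masses. The octet quasiparticles have $\omega=\sqrt{\xi^2+\Delta^2}$ with $\xi=k-\mu$. For the singlet, $\Delta$ is replaced by $2\Delta$. With $b=1$ we find $E-k/v_g=3\mu-\mu\omega/\xi$, and therefore
\begin{equation}
\varphi_{\rm quark}=-q\varphi_e+\frac N2-\frac N6\,\frac\omega\xi .
\label{quark}
\end{equation}

Since the color flux played no role in this derivation, it is useful to obtain the result again from the colored fields. By Eq.~(\ref{holonomy}), the quark $\psi_{aj}$ sees a potential with circulation $2\pi(N/3-n_a-q\varphi_e)$, where $q=Q_j-Q_a$. Put
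\begin{equation}
\psi_{aj}=e^{i(N/2-n_a)\theta}\,\widetilde\psi_{aj}.
\end{equation}
A pair of colors $a,a'$ couples to the condensate of the third color $c$. The identity $N-n_a-n_{a'}=n_c$ shows that this substitution removes the winding from all pairing terms. The kinetic momentum of $\widetilde\psi_{aj}$ is $\bm p+(N/6)\nabla\theta=\bm p+\mu\vs$, with $\bm p=-i\nabla-qe\bm A$, so the individual windings $n_a$ have dropped out. In each pairing channel the Bogoliubov-de Gennes Hamiltonian far from the core is
\begin{equation}
H=\begin{pmatrix}|\bm p+\mu\vs|-\mu&\Delta\\ \Delta&\mu-|\bm p-\mu\vs|\end{pmatrix}.
\end{equation}
To first order in $\vs$, its positive eigenvalue is $\sqrt{\xi^2+\Delta^2}+\mu\,\hat{\bm p}\cdot\vs$. At fixed frequency the momentum is thus shifted by $-\mu(\omega/\xi)\,\hat{\bm p}\cdot\vs$, and the integral of this shift around the vortex gives the last term of Eq.~(\ref{quark}). The sign $(-1)^N$ acquired by $\widetilde\psi$ gives the term $N/2$, and $\bm A$ gives the first term. This confirms Eq.~(\ref{quark}).

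From now on we set $e=0$ and $N=1$, as in Ref.~\cite{CSY}. For $\omega\gg\Delta$ we have $\omega/\xi\to\pm1$, so that $\varphi\to1/3$ for particles and $\varphi\to2/3\equiv-1/3$ for holes. These are the values of Ref.~\cite{CSY}. They are reached only when pairing is irrelevant to the motion of the quasiparticle. At $\omega/\xi=3$, for example, the phase vanishes.

As $\xi\to0$, the phase passes through every value modulo one infinitely often. The limit $R\to\infty$ is taken first here, since the $O(v_s^2)$ part of the momentum shift is negligible only for $R\gg\Delta^2/|\xi|^3$. The quasiparticles in question are stable. Indeed, $\omega(k)$ is convex, so a quasiparticle can release at most the energy $|v_g||\bm k-\bm k'|$, and for $|v_g|<1/\sqrt3$ an octet quasiparticle can emit neither a phonon nor a meson. Moreover, the conclusion does not depend on mean-field theory. On any smooth branch with an isolated minimum at $k\neq0$, the ratio $k/v_g$ diverges continuously, and Eq.~(\ref{main}) takes all values.

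Interactions also move the high-energy value. For weak pairing, $\omega^2=v_F^2(k-k_F)^2+\Delta^2$ near the Fermi surface. In terms of the Landau mass $m^*=k_F/v_F$, Eq.~(\ref{main}) becomes
\begin{equation}
\varphi_\pm=\frac12\left(1\mp\frac{m^*}{\mu_B}\,\frac{\omega}{\sqrt{\omega^2-\Delta^2}}\right)
+O\!\left(\frac{\omega}{\mu_Bv_F^2}\right),
\label{landau}
\end{equation}
where the upper sign refers to particles. In weakly coupled QCD, magnetic gluon exchange gives $1/v_F=1+(g^2/9\pi^2)\ln(\mu/\omega)$ to leading logarithmic accuracy \cite{BLR,WR}, while $k_F=\mu[1+O(g^2)]$. The gap obeys $\ln(\mu/\Delta)=3\pi^2/(\sqrt2g)+O(\ln g)$ \cite{SonGap}. For $\omega/\Delta$ bounded by a power of $1/g$, these results give
\begin{equation}
\frac{m^*}{\mu_B}=\frac13\left[1+\frac g{3\sqrt2}+O(g^2\ln g)\right].
\end{equation}
Now take $\Delta/\sqrt g\ll\omega\ll\Delta/g^2$. The lower bound makes the pairing correction in Eq.~(\ref{landau}) smaller than $g$. The upper bound keeps the mean free path, of order $1/(g^2\omega)$, longer than the core size $1/\Delta$. In this window,
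\begin{equation}
\varphi_\pm=\pm\left(\frac13-\frac g{18\sqrt2}\right)+o(g)\quad\bmod1 .
\label{plateau}
\end{equation}
The phase therefore leaves $\mathbb Z_3$ at first order in $g$, even with exact flavor symmetry.

For gluons $b=0$, and for general $e$ and $N$ we have
\begin{equation}
\varphi_{\rm gluon}=-q\varphi_e+\frac N{6\mu}\left(\omega-\frac k{v_g}\right).
\end{equation}
There is no contribution of order one from the color flux. For collective modes with $\omega$ and $k/v_g$ of order $\Delta$, the flow term is $O(\Delta/\mu)$. Together with Eq.~(\ref{quark}), this answers the question about colored particles raised in Ref.~\cite{CN}.

\subsection{Comparison with hadronic matter}

The derivation in Sec.~\ref{sec:general} applies unchanged to a hadronic superfluid with one isotropic dibaryon condensate and no normal component. Its elementary vortex has $N=1$, the same circulation as a non-Abelian vortex \cite{ABFHT}. Equation~(\ref{landau}) then holds for the baryons, with their own Landau mass.

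For noninteracting baryons $m^*=\mu_B$, and the phase vanishes modulo one for $\omega\gg\Delta$. This is the conventional quantization that Ref.~\cite{CSY} attributes to hadronic matter. For interacting baryons, $m^*=\mu_B(1+F_1/3)$, where $F_1$ is the dimensionless Landau parameter \cite{BC}. Well above the gap we obtain
\begin{equation}
\varphi_\pm=\mp\frac{F_1}6\quad\bmod1 .
\end{equation}
In relativistic mean-field theory \cite{Walecka}, for instance, the baryons obey Eq.~(\ref{rigid}) with $V$ the vector mean field. The values $V=300$~MeV and $\mu_B=1$~GeV give $\varphi_+=0.15$.

A free quark is another case of Eq.~(\ref{rigid}). The diquark that screens its color adds $2\mu$ to its energy, so $V=2\mu_B/3$ and $\varphi_+=1/3$. The values $0$ and $1/3$ are thus two points of the continuous function $(1-m^*/\mu_B)/2$. Fractional angular momentum of excitations occurs in both regimes, and its presence in quark matter does not imply a phase transition.

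\subsection{Strange quark mass}

Flavor symmetry was not used in Sec.~\ref{sec:general}. As long as the ground state remains fully gapped and free of electrons, unequal quark masses enter Eq.~(\ref{main}) only through the dispersion relation and the single number $\varphi_e$. The combination $\varphi+q\varphi_e$ is the same for BDM and $\mathbb CP^1$ vortices, and for any other core with the same $N$. It is therefore unaffected by the decay of one type of vortex into another \cite{ENY}.

A larger strange quark mass can produce a $K^0$ condensate \cite{BS,KR}. In weak equilibrium the strangeness chemical potential vanishes, so the phase of this condensate is constant in space and time, and a boost leaves it constant. Far from a vortex with no kaon winding, the state is again a boosted ground state. Equation~(\ref{main}) then holds with the dispersion relations of the condensed phase.

\section{Summary and discussion}\label{sec:summary}

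We have derived the AB phase of an arbitrary bulk excitation around a vortex in cold dense matter from boost invariance and locality. The result, Eq.~(\ref{main}), needs only the magnetic flux and the dispersion relation in the homogeneous ground state. It reproduces the lepton phases of Ref.~\cite{CN}, corrects the meson phases to Eq.~(\ref{meson}), and extends the calculation to quarks and gluons. The $\mathbb Z_3$ phases of quasiparticles in Ref.~\cite{CSY} are the limit of Eq.~(\ref{landau}) at high energy and zero coupling, and the first correction to them is Eq.~(\ref{plateau}).

The result has definite limits. We have not recalculated the magnetic flux, which depends on the core and is an input to the formula. We have considered propagating excitations and make no claim about Wilson loops, which are different observables. In particular, we do not dispute the holonomy computed in Ref.~\cite{CSY}, and we have not proved quark-hadron continuity. We have shown only that the phases of excitations do not obstruct it. At finite temperature the normal component selects a frame, and boost invariance no longer fixes the flow term.

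The AB phase determines the forward singularity of the cross section, whereas large-angle scattering depends on the core. A calculation of mutual friction will need both. For thermal kaons it should include the flow term, which is the only AB phase of the $K^0$.

\end{document}
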